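\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\A{\mathcal A}
\newcommand\Hh{\mathcal H}
\newcommand\Ii{\mathcal I}
\newcommand\Oc{\mathcal O}
\newcommand\Pj{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Rank three ACM bundles on a general quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J60, 14J32}

\begin{abstract}
Chiantini and Madonna proved that stable ACM bundles of rank 2 on a general quintic threefold are infinitesimally rigid. We extend their theorem to rank 3, outside eight explicit triples of Chern classes. Exceptions are unavoidable: for one of the triples we construct a one-parameter family of stable ACM bundles. This answers a question of Madonna.
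\end{abstract}
\maketitle

\section{Introduction}

This paper is about the deformations of vector bundles without intermediate cohomology on a general quintic hypersurface $X\subset\Pj^4$.

\begin{definition}
A vector bundle $\E$ on $X$ is \emph{arithmetically Cohen--Macaulay (ACM)} if $H^1(\E(n))=H^2(\E(n))=0$ for every $n\in\ZZ$. It is \emph{infinitesimally rigid} if $H^1(\E\otimes\E^\vee)=0$.
\end{definition}

Motivated by a conjecture of Tyurin, Chiantini and Madonna \cite{CM} proved that every stable ACM bundle of rank 2 on $X$ is infinitesimally rigid. Mohan Kumar, Rao and Ravindra gave a uniform proof which does not need stability (\cite{KRR1}, see also \cite[Theorem 1]{KRR2}), and the rank 2 bundles were studied further in \cite{KR}. In the opposite direction, Madonna \cite{Mad} found positive dimensional families of indecomposable ACM bundles of rank 4 on $X$, and asked whether there are such families in rank 3.

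We treat the missing rank. Our first result computes the space of infinitesimal deformations, with no stability assumption.

\begin{theorem}\label{formula}
Let $\E$ be an ACM bundle of rank 3 on a general quintic threefold, and put $c=c_1(\E)$, $M=\bigoplus_n H^0(\E(n))$.
\begin{enumerate}
\item $H^1(\E\otimes\E^\vee)\cong\ker\big((S^3M)_{5-c}\to H^0((S^3\E)(5-c))\big)$.
\item If a section of $\E$ has a finite (possibly empty) zero scheme $Z$, with ideal sheaf $\Ii_Z$ and homogeneous ideal $I_Z$ in $\Pj^4$, then
$$H^1(\E\otimes\E^\vee)\cong H^0(\Ii_Z^2(c))/(I_Z^2)_c .$$
\end{enumerate}
\end{theorem}

The rigidity of an ACM bundle $\F$ of rank 2 is the case $\E=\F\oplus\Oc_X$, $Z=\emptyset$.

Rigidity is not affected by twisting or dualizing. We say that $\E$ is \emph{normalized} if $h^0(\E)>0$ and no twist of $\E$ or $\E^\vee$ with smaller $c_1$ has sections. Stability always means slope stability. We prove:

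\begin{theorem}\label{main}
Let $\E$ be a normalized stable ACM bundle of rank 3 on a general quintic threefold. Then $\E$ is infinitesimally rigid, unless its Chern classes appear in the following table:
$$\begin{array}{c|l}
c_1&(c_2,c_3)\\ \hline
1&(11,3),\ (12,4),\ (13,5)\\
2&(19,10)\\
3&(24,14),\ (25,15),\ (26,16),\ (27,17)
\end{array}$$
In the first two rows, $\E$ is still infinitesimally rigid if some section has a finite zero scheme. In the last row, if the zero scheme of some section consists of distinct points in linearly general position, then $h^1(\E\otimes\E^\vee)=0$ for $c_2\neq24$, while $h^1(\E\otimes\E^\vee)=1$ for $c_2=24$.
\end{theorem}

In particular every Ulrich bundle of rank 3 is infinitesimally rigid (Corollary \ref{ulrich}). The exception $c_2=24$ really occurs:

\begin{theorem}\label{family}
A general quintic threefold carries a family of pairwise non isomorphic stable ACM bundles of rank 3, with Chern classes $(3,24,14)$, parametrized by a non-empty open subset of an elliptic curve.
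\end{theorem}

Thus Madonna's question has a positive answer: the least rank in which indecomposable ACM bundles move on a general quintic is exactly 3.

Our starting point comes from \cite{KRR1}: on a general hypersurface, an ACM bundle follows every first order deformation of the equation, and this constrains a natural class in $\Ext^2(\E,\E(-5))$. In rank 2 that class generates the whole module $H^2_*(\E\otimes\E^\vee)$. In rank 3 it need not, and we measure the difference with the third symmetric power of the resolution of $\E$. Exterior and symmetric powers of this resolution, and the fact that $\wedge^2\E$ is ACM in rank 3, were used by Tripathi and by Ravindra--Tripathi \cite{Tri,RT} to prove splitting theorems in higher dimension. The role of $I/I^2$ in the deformation theory of Gorenstein algebras is classical, see \cite{Her}. The bundles of Theorem \ref{family} are obtained by the standard device of taking syzygies, applied to line bundles on the elliptic sextics provided by Kley and Knutsen \cite{Knu}.

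\section{Generalities}

We work over $\CC$. Put $S=\CC[x_0,\dots,x_4]$, let $f$ be the equation of a smooth quintic $X$, and let $R=S/(f)$. Every effective divisor of $X$ is cut by a form, and we identify Chern classes with integers as usual. We write $H^i_*(\F)=\bigoplus_nH^i(\F(n))$, and we use the same letter for a graded free $S$-module and its sheaf.

Let $\E$ be an ACM bundle of rank 3, with $c=c_1(\E)$. Then $\E^\vee$ and $\wedge^2\E=\E^\vee(c)$ are ACM too. The Chern classes of $\E(n)$ are
$$c_1+3n,\qquad c_2+10nc_1+15n^2,\qquad c_3+nc_2+5n^2c_1+5n^3,$$
and the Riemann--Roch formula reads
\begin{equation*}\tag{RR}
h^0(\E)-h^0(\E^\vee)=\tfrac56c_1^3-\tfrac12c_1c_2+\tfrac12c_3+\tfrac{25}6c_1 .
\end{equation*}

Put $M=H^0_*(\E)$ and $M^*=H^0_*(\E^\vee)$. The \emph{slope} $\mu(s)$ of a section $s$ of a bundle is the slope $c_1/\mathrm{rk}$ of that bundle. Slopes add under tensor operations. For instance, if $s\in M$ and $t,t'\in M^*$ are homogeneous, then $t(s)\in R$ has degree $\mu(t)+\mu(s)$, and $t\wedge t'$ is an element of $M$ of slope $\mu(t)+\mu(t')$. If $\E$ is stable, all non-zero homogeneous elements of $M$ and $M^*$ have positive slope.

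We recall the basic facts on matrix factorizations \cite{Eis}. There is a minimal free resolution $0\to F_1\xrightarrow{\Phi}F_0\to M\to0$ over $S$, and a map $\Psi:F_0\to F_1(5)$ with $\Phi\Psi=\Psi\Phi=f$. Locally on $\Pj^4$ one has $\Phi=\mathrm{diag}(f,f,f,1,\dots,1)$. On $X$ there is an exact sequence
\begin{equation}\label{four}
0\to\E(-5)\xrightarrow{\Psi}F_1|_X\xrightarrow{\Phi}F_0|_X\to\E\to0 .
\end{equation}
The transpose of $\Phi$ is a minimal presentation of $M^*$, as a quotient of $F_1^\vee(-5)$. We use the same letter for an element of $M$ or $M^*$ and for a lift to $F_0$ or $F_1^\vee(-5)$. Thus $t(s)=t\Psi s$ modulo $f$.

The generality of $X$ enters Theorems \ref{formula} and \ref{main} only through the next lemma, which adapts an argument of \cite{KRR1}.

\begin{lemma}\label{general}
Let $X$ be general. For every ACM bundle $\E$ of rank at most 3 and every $g\in R_5$, the multiplication $g:\E\to\E(5)$ factors through a sum of line bundles. In particular the products $t(s)$ of degree 5 span $R_5$.
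\end{lemma}

\begin{proof}
We may assume that $\E$ is indecomposable, of rank $r=2$ or $3$. Choose coordinates with $f(1,0,0,0,0)\neq0$. Modulo $x_1,\dots,x_4$, the matrix $\Phi$ is equivalent to $\mathrm{diag}(x_0^{e_i})$, with $1\le e_i\le5$ and $\sum e_i=5r$. So $F_0=\bigoplus S(-a_i)$ and $F_1=\bigoplus S(-a_i-e_i)$ have rank at most 15. Order the $a_i$ increasingly. If $a_{i+1}-a_i>5$ for some $i$, then $\Phi$ is block triangular and $\E$ is an extension of two non-zero ACM bundles. One of them is a line bundle, so the extension splits, which is excluded. Hence, up to twist, only finitely many pairs $(F_0,F_1)$ occur.

For each pair, stratify the variety of triples $(\Phi,\Psi,f)$ with $\Phi\Psi=f$ into smooth pieces, and apply generic smoothness to their projections to $S_5$. If $f$ is general, then for every triple over $f$ and every $g\in S_5$ we get matrices with $\Phi'\Psi+\Phi\Psi'=g$. So $g$ factors through $\Psi:\E\to F_1(5)|_X$. The last claim follows by taking the trace.
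\end{proof}

\section{Cubic relations and deformations}

Let $C^n$ be the complex of sheaves on $\Pj^4$ with terms $C^n_q=\wedge^qF_1\otimes S^{n-q}F_0$ and with the Koszul differential $D$ induced by $\Phi$. Call $Z^n_q$, $B^n_q$, $\Hh^n_q$ its sheaves of cycles, boundaries and homology. Put
$$\A=\ker(\E\otimes S^2\E\to S^3\E),\qquad T=\ker(S^3M\to H^0_*(S^3\E)).$$
The Koszul map $\kappa:\wedge^2\E\otimes\E\to\A$ gives a splitting $\wedge^2\E\otimes\E=\Oc_X(c)\oplus\A$. Therefore
$$H^1(\E\otimes\E^\vee)=H^1(\A(-c)).$$

By the local form of $\Phi$, for $n>0$ the complex $C^n$ is locally homotopy equivalent to the exact Koszul complex $\wedge^\bullet\Oc^3\otimes S^{n-\bullet}\Oc^3$, with its differential multiplied by $f$. It follows that the projection $C^n_q\to\wedge^qF_1\otimes S^{n-q}\E$ identifies $\Hh^n_q$ with the sheaf of Koszul cycles in $\wedge^q(\E(-5))\otimes S^{n-q}\E$. For $n=2,3$ the non-zero homology sheaves are thus
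\begin{gather*}
\Hh^2_0=S^2\E,\qquad \Hh^2_1=(\wedge^2\E)(-5),\\
\Hh^3_0=S^3\E,\qquad \Hh^3_1=\A(-5),\qquad \Hh^3_2=(\wedge^3\E)(-10).
\end{gather*}
Let $\partial:H^1_*(\Hh^n_q)\to H^3_*(\Hh^n_{q+1})$ be the double connecting map of
$$0\to\Hh^n_{q+1}\to C^n_{q+1}/B^n_{q+1}\to Z^n_q\to\Hh^n_q\to0 .$$

\begin{lemma}\label{sym}
One has $S^2M=H^0_*(S^2\E)$, and there is an exact sequence
$$0\to T\to H^1_*(\Hh^3_1)\xrightarrow{\partial}H^3_*(\Hh^3_2).$$
\end{lemma}

\begin{proof}
The sheaf $Z^2_1$ is an extension of $(\wedge^2\E)(-5)$ by $\wedge^2F_1$, so its $H^1_*$ and $H^2_*$ vanish. Hence $H^0_*(C^2_1)\to H^0_*(B^2_0)$ is onto and $H^1_*(B^2_0)=0$. This is the first claim.

Next, $T=H^0_*(B^3_0)/DH^0_*(C^3_1)=H^1_*(Z^3_1)$. The sheaf $C^3_2/B^3_2$ is resolved by $0\to C^3_3\to C^3_2$, so its $H^1_*$ and $H^2_*$ vanish. Hence $H^1_*(B^3_1)\subset H^2_*(\Hh^3_2)=0$ and $H^2_*(B^3_1)\subset H^3_*(\Hh^3_2)$. Now take the cohomology of $0\to B^3_1\to Z^3_1\to\Hh^3_1\to0$.
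\end{proof}

From now on $X$ is general. For $t\in H^0(\E^\vee(j))$, let $\iota_t:\A\to (S^2\E)(j)$ be the contraction of the first factor with $t$.

\begin{proposition}\label{key}
Let $\xi\in H^1(\A(-c))=H^1(\Hh^3_1(5-c))$. Then $\iota_t\xi=0$ for every $t\in M^*$, and $\partial\xi=0$.
\end{proposition}

\begin{proof}
We have $\iota_t\kappa((u\wedge v)\otimes w)=(t(u)v-t(v)u)w$. So for the first claim it is enough to show that the contraction
$$H^1(\wedge^2\E\otimes\E(-c))\to H^1(\E\otimes\E(j-c))$$
of the first factor is zero. Its Serre dual is the map $\Ext^2_X(\E,\G)\to\Ext^2_X(\E,\E)$ induced by $t\wedge:\G\to\E$, where $\G=\E^\vee(c-j)$.

Let $\eta\in\Ext^2_X(\E,\E(-5))$ be the class of (\ref{four}). Since $\G$ is ACM, (\ref{four}) shows that every element of $\Ext^2_X(\E,\G)$ has the form $\varphi\eta$ with $\varphi:\E(-5)\to\G$. Since $\E^\vee$ is ACM, $\eta$ is killed by any map which factors through a sum of line bundles. View $\varphi$ as a twisted bilinear form on $\E$. Its symmetric part comes from $S^2M^*$, by Lemma \ref{sym} applied to $\E^\vee$, so it kills $\eta$. Its skew part is $u\mapsto s\wedge u$ for some $s\in H^0(\E(5-j))$. The composition of the latter with $t\wedge$ is, up to sign,
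$$u\longmapsto t(s)u-t(u)s .$$
As $t(s)\in R_5$, this map kills $\eta$ by Lemma \ref{general}. The first claim follows.

Contraction with $t:F_1\to S(j-5)$ defines maps $C^3_q\to C^2_{q-1}(j-5)$ which anticommute with $D$. Up to sign they induce the contractions $\A\to S^2\E$ and $\wedge^3\E\to\wedge^2\E$ on homology (we omit twists), and they commute with $\partial$. Hence $\iota_t\partial\xi=\pm\partial\iota_t\xi=0$. Taking the wedge product with $s\in M$, we get $t(s)\,\partial\xi=0$. But $\partial\xi$ lies in $H^3(\Oc_X(-5))$, which is dual to $R_5$, and the products $t(s)$ span $R_5$. So $\partial\xi=0$.
\end{proof}

By Lemma \ref{sym} and Proposition \ref{key} we have $T_{5-c}\cong H^1(\A(-c))$. Let us make this explicit. An element $\theta\in T_{5-c}$ has slope 5. Represent it in $S^3F_0$, that is, by a cubic form on $F_0^\vee$. On the open set $x_\alpha\neq0$ we can write $\theta=D\rho_\alpha$ with $\rho_\alpha\in (F_1\otimes S^2F_0)[1/x_\alpha]$. The class $\xi$ corresponding to $\theta$ is that of the cocycle $\rho_\alpha-\rho_\beta$. For $t\in F_1^\vee(-5)$ put
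\begin{equation}\label{Theta}
\Theta(t)=\frac{\theta(t\Psi)}{f}=(\iota_t\rho_\alpha)(t\Psi).
\end{equation}
The second equality holds because $t\Psi\Phi=ft$, and it shows that $\Theta$ is a cubic form with coefficients in $S$. If $t$ is homogeneous, then $\Theta(t)$ has degree $3\mu(t)$.

\begin{proof}[Proof of Theorem \ref{formula}]
We have just proved (1). For (2) we exchange $\E$ and $\E^\vee$, so that $Z$ is the zero scheme of $t\in H^0(\E^\vee)$ and the degree in the statement is $-c$. Let $\Ii$ be the ideal sheaf of $Z$ in $X$. The Koszul complex of $t$ consists of ACM bundles, so $t(M)=H^0_*(\Ii)$. The square of $\Ii$ has the Buchsbaum--Eisenbud resolution \cite{BE}
$$0\to\wedge^3\E\otimes\E\to\A\xrightarrow{\iota_t}S^2\E\to\Ii^2\to0 .$$
Its first term is ACM and $H^0_*(S^2\E)=S^2M$. Hence
$$H^0(\Ii^2(-c))/(t(M)^2)_{-c}\cong\ker\big(H^1(\A(-c))\xrightarrow{\iota_t}H^1((S^2\E)(-c))\big),$$
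and this kernel is all of $H^1(\A(-c))$ by Proposition \ref{key}.

It remains to see that restriction to $X$ maps $H^0(\Ii_Z^2(-c))/(I_Z^2)_{-c}$ bijectively onto the left hand side. By (\ref{Theta}), $\Theta(t)$ is a section of $\Ii_Z^2(-c)$ whose restriction corresponds to $\pm\xi$. So the map is onto. Since $X$ is smooth, $f$ is part of a local basis of the locally free $\Oc_Z$-module $\Ii_Z/\Ii_Z^2$. Thus $fh\in H^0_*(\Ii_Z^2)$ implies $h\in I_Z$, hence $fh\in I_Z^2$. So the map is injective.
\end{proof}

\section{Some vanishing criteria}

Fix $\theta\in T_{5-c}$, with $\xi$, $\rho_\alpha$ and $\Theta$ as above. We look for conditions which force $\theta=0$.

\begin{proposition}\label{two}
If a minimal system of generators of $M$ contains at most two elements of slope $\le5/3$, then $\E$ is infinitesimally rigid.
\end{proposition}

\begin{proof}
Let $s_1,s_2$ be two members of the system, including those of slope $\le 5/3$. Since $\theta$ has slope 5, we have $\theta=s_1q_1+s_2q_2$ with $q_i\in S^2M$. A minimal generator does not vanish on a divisor. So $s_2$ is locally a prime element of the symmetric algebra of $\E$, and it does not divide $s_1$. As $s_1q_1+s_2q_2$ vanishes in $S^3\E$, there is $m\in M$ with $q_1=s_2m$ and $q_2=-s_1m$ in $H^0_*(S^2\E)=S^2M$. Hence $\theta=0$.
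\end{proof}

\begin{corollary}\label{ulrich}
Every Ulrich bundle of rank 3 on a general quintic threefold is infinitesimally rigid.
\end{corollary}

\begin{proof}
Here $M$ is generated in degree 0 and $c=6$, so all generators have slope 2.
\end{proof}

Let now $t_1,\dots,t_k$ be part of a homogeneous basis of $F_1^\vee(-5)$. Take variables $\lambda_1,\dots,\lambda_k$, and put $t_\lambda=\sum\lambda_it_i$ and $\Theta(\lambda)=\Theta(t_\lambda)$. Let $J\subset S[\lambda]$ be the ideal generated by the forms $t_\lambda\Psi s$, $s\in F_0$. It contains every $f\lambda_i$. By (\ref{Theta}),
\begin{equation}\label{local}
\Theta(\lambda)\in(\lambda_1,\dots,\lambda_k)J^2[1/x_\alpha]\quad\text{for all }\alpha .
\end{equation}
We say that $\Theta$ is \emph{trivial on} $t_1,\dots,t_k$ if $\Theta(\lambda)\in(\lambda_1,\dots,\lambda_k)J^2$.

\begin{lemma}\label{inj}
Assume that $t_1,\dots,t_k$ have rank at least 2 outside a subset of codimension 2 of $X$, and that either $k=2$ or they generically span $\E^\vee$. If $\Theta$ is trivial on them, then $\theta=0$.
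\end{lemma}

\begin{proof}
Adding $D(r\otimes ss')$ to the representative of $\theta$ adds $t_\lambda(r)(t_\lambda\Psi s)(t_\lambda\Psi s')$ to $\Theta(\lambda)$. So we may assume $\Theta(\lambda)=0$. Omitting twists, consider the complex
$$0\to\A\xrightarrow{(\iota_{t_i})}(S^2\E)^{\oplus k}\xrightarrow{\ \sigma\ }\Oc_X[\lambda]_3,\qquad \sigma(b_1,\dots,b_k)=\sum\lambda_ib_i(t_\lambda).$$
The first map is injective on the fibres where the $t_i$ have rank at least 2. The complex is generically exact: if the $t_i$ span this follows from the definition of $\A$, and if $k=2$ then $\sigma$ is generically onto and the ranks are $8,12,4$. So the complex is exact outside codimension 2, hence everywhere, because $\A$ is locally free.

By (\ref{Theta}), $(\iota_{t_i}\rho_\alpha)_i$ is in the kernel of $\sigma$, so it comes from a local section $\beta_\alpha$ of $\A$. The cochain $(\beta_\alpha)$ bounds the cocycle which defines $\xi$. Thus $\xi=0$ and $\theta=0$.
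\end{proof}

The next two lemmas bound the degree of $\Theta$ from below.

\begin{lemma}\label{der}
The derivatives $\partial\Theta(\lambda)/\partial x_i$ belong to $J$.
\end{lemma}

\begin{proof}
We may assume that $t_1,\dots,t_k$ is a full basis, since we can then set some $\lambda_j$ equal to zero. By (\ref{local}), the derivatives belong to $J[1/x_\alpha]$ for all $\alpha$. Since $\E$ is a subbundle of $F=F_1(5)|_X$, the Koszul complex
$$0\to\wedge^3\E\to\wedge^2\E\otimes F\to\E\otimes S^2F\to S^3F$$
is exact. The derivatives restrict to twisted global sections of the image of its last map. These lift to $H^0_*(\E\otimes S^2F)$, because $H^1_*(\wedge^2\E)=H^2_*(\wedge^3\E)=0$. So they belong to $J$ modulo $f$, and we conclude since $f\lambda_j\in J$.
\end{proof}

\begin{lemma}\label{link}
Let $t_1,t_2,t_3\in F_1^\vee(-5)$ be homogeneous, and put $g=t_1\wedge t_2\wedge t_3\in R$. There is $\theta'\in S^3M$, of slope $\mu(t_1)+\mu(t_2)+\mu(t_3)$, such that $\theta'(t_\lambda)=g\,\Theta(t_\lambda)$ in $R[\lambda]$.
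\end{lemma}

\begin{proof}
Put $q_1=t_2\wedge t_3$, $q_2=t_3\wedge t_1$, $q_3=t_1\wedge t_2$ in $M$. Then $t_i(q_j)=g\delta_{ij}$, and $\sum t_i(u)q_i=gu$ for $u\in\E$. The second identity shows that $\sum q_i\iota_{t_i}$ vanishes on $\A$. Hence the local sections $\sum q_i\,\iota_{t_i}\rho_\alpha$ glue to an element $\theta'\in H^0_*(S^3\E)$. It has the required slope, and it satisfies the formula by (\ref{Theta}).

We must show that $\theta'$ comes from $S^3M$. The class of $\theta'$ in the cokernel of $S^3M\to H^0_*(S^3\E)$ is $S$-trilinear in $t_1,t_2,t_3$. So it is enough to treat three general $\CC$-linear combinations $t_i$ of the elements of a basis, which need not be homogeneous. The cokernel has finite length, so we may localize at the irrelevant ideal $\mathfrak m$. We work on the punctured spectrum $Y$ of $S_{\mathfrak m}$.

Let $F'\subset F_1$ be the common kernel of the $t_i$, a free direct summand, and let $N$ be the cokernel of $\Phi':F'\to F_0$, the restriction of $\Phi$. The transpose of $\Phi'$ presents $M^*/(t_1,t_2,t_3)$. On the punctured cone over $X$, which has dimension 4, three general sections from a generating space of a rank 3 bundle have rank $\le2$ in codimension at least 1, and rank $\le1$ at finitely many points. So, locally on $Y$, $N$ is the cokernel of a map $\Oc\to\Oc^4$ which vanishes in codimension at least 2. Therefore, on $Y$, the sheaf $S^3N$ is torsion free and is resolved by the complex $\wedge^\bullet F'\otimes S^{3-\bullet}F_0$. In particular the generically bijective map $(t_i\Psi):N\to\Oc^3$ embeds $S^3N$ in $\Oc_Y[\lambda]_3$.

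Lift $g$ to $S$. Since $t_i\Psi\Phi=ft_i$, we can lift the $q_j$ to $F_0$ so that $t_i\Psi q_j=g\delta_{ij}$ holds in $S$. Then all the local sections $\sum q_i\,\iota_{t_i}\rho_\alpha$ of $S^3N$ have the same image $g\,\Theta(t_\lambda)$, so they glue on $Y$. As $H^i(\Oc_Y)=0$ for $i=1,2,3$, the resolution shows that this section comes from $(S^3F_0)_{\mathfrak m}$. Its image in $S^3\E$ is $\theta'$.
\end{proof}

\section{Stable bundles and the rigidity theorem}

Let $\G$ be a bundle on $X$ with $h^0(\G(-1))=0$. A non-zero section of $\G$ cannot vanish on a divisor, and two independent sections are generically independent. We also need:

\begin{lemma}\label{pl}
If $h^0(\G(-1))=0$ and $\F\subset\G$ is a subsheaf of rank 2 with $c_1(\F)\le1$, then $h^0(\F)\le3$.
\end{lemma}

\begin{proof}
Let $V\subset H^0(\F)$ have dimension 4. Embedding $\det\F$ in $\Oc_X(1)$, we get an alternating form on $V$ with values in $S_1$, which is non-zero on every plane of $V$. The Pl\"ucker relation holds on $X$, hence on $\Pj^4$. So the values of the form at the points of $\CC^5$ are a linear space of decomposable elements of $\wedge^2V^*$. Such a space lies in $e\wedge V^*$ for some $e$, or in $\wedge^2$ of a hyperplane of $V^*$. In both cases all its elements vanish on a common plane, a contradiction.
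\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} We twist and dualize $\E$ freely.

\smallskip\noindent{\bf Case $c_1(\E)=0$.}
Stability and (RR) give $c_3=0$ and
$$p:=h^0(\E(1))=h^0(\E^\vee(1))=15-c_2,\qquad h^0(\E(2))=15+2p .$$
The module $M$ has exactly $p$ minimal generators of slope $\le5/3$. If $p\le2$, then $\E$ is infinitesimally rigid by Proposition \ref{two}.

We claim that $p\le6$. If $p\geq4$, the sections of $\E(1)$ generically span, by stability and Lemma \ref{pl}. They satisfy $n\ge5p-(15+2p)$ independent linear relations. These are columns of $\Phi$, so they form a $p\times n$ matrix of linear forms of generic rank $n$ on $\Pj^4$. Its rank on $X$ is at most $p-3$. So a non-zero maximal minor vanishes along $X$ to order at least $n-p+3$, and $5(n-p+3)\le n$. Hence $12p-60\le4n\le5p-15$, which proves the claim.

The Chern classes of $\E(1)$ are $(3,30-p,20-p)$. The values $3\le p\le6$ give the last row of the table.

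\smallskip
If $c_1$ is not divisible by 3, we may assume $c_1(\E)=-1$. Slopes in $M^*$ belong to $\frac13+\ZZ$, and slopes in $M$ to $\frac23+\ZZ$. Put $a=h^0(\E^\vee)$ and $b=h^0(\E(1))$; these count the sections of slope $\frac13$ and $\frac23$ respectively. By (RR),
\begin{equation}\label{ab}
c_2(\E^\vee)=15-a-b,\quad c_3(\E^\vee)=5+a-b,\quad h^0(\E^\vee(1))=5+2a+b .
\end{equation}
In each of the next five cases we prove rigidity by checking the hypotheses of Lemma \ref{inj}.

\smallskip\noindent{\bf Case $a\ge2$.}
Take independent $t_1,t_2$ of slope $\frac13$. Then $t_1\wedge t_2\neq0$ has slope $\frac23$, so it does not vanish on a divisor. The coefficients of $\Theta(\lambda)$ are linear forms, and those of the elements of $J$ have positive degree. By Lemma \ref{der}, $\Theta(\lambda)=0$.

\smallskip\noindent{\bf Case $a=0$, $b\ge2$.}
Exchange the roles of $\E$ and $\E^\vee$ in Section 4, and take independent $s_1,s_2\in M$ of slope $\frac23$. Then $s_1\wedge s_2\ne0$ has the least possible slope $\frac43$, so it does not vanish on a divisor. The coefficients of $\Theta(\lambda)$ are quadrics, and those of the elements of $J$ have degree at least 2. Again $\Theta(\lambda)=0$ by Lemma \ref{der}.

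\smallskip\noindent{\bf Case $a=1$, $b\ge4$.}
We keep the roles exchanged. Let $t$ span $H^0(\E^\vee)$, and let $V_0$ be the kernel of $t:H^0(\E(1))\to R_1$. The kernel of $t:\E(1)\to\Oc_X(1)$ has $c_1=1$, so $\dim V_0\le3$ by Lemma \ref{pl}. Take independent $s_1,s_2\in H^0(\E(1))$ with $t(s_1)\neq0$. Then $s_1\wedge s_2$ is not a multiple of $t$, so it does not vanish on a divisor. The only generator of $J$ with linear coefficients is $\ell=\lambda_1t(s_1)+\lambda_2t(s_2)$. By Lemma \ref{der}, for each $\lambda\in\CC^2$ the quadric $\Theta(\lambda)$ is a multiple of $\ell^2$.

If we can choose $t(s_1),t(s_2)$ independent, then $\ell\neq0$ for $\lambda\neq0$. So $\Theta(\lambda)/\ell^2$ is a linear form in $\lambda$, and $\Theta$ is trivial on $s_1,s_2$.

Otherwise $\dim V_0=3$. Fix $z\in X$ with $t(s_1)(z)\ne0$. The sections in $V_0$ have rank at most 2 at $z$, so we can choose $s_2\in V_0$ vanishing at $z$. Now $\ell=\lambda_1t(s_1)$ and $\Theta(\lambda)=t(s_1)^2\gamma(\lambda)$ for a binary cubic $\gamma$. Evaluating (\ref{local}) at $z$ shows that $\lambda_1^2$ divides $\gamma$. So $\Theta$ is again trivial on $s_1,s_2$.

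\smallskip\noindent{\bf Case $a=1$, $b=0$.}
By (\ref{ab}), $M^*$ has minimal generators $t_1,t_2,t_3$ of slopes $\frac13,\frac43,\frac43$. Then $t_1\wedge t_2$ and $t_1\wedge t_3$ are independent elements of $M$, of the least possible slope $\frac53$. So they do not vanish on a divisor and they are generically independent, whence $g=t_1\wedge t_2\wedge t_3\neq0$. The element $\theta'$ of Lemma \ref{link} has slope 3, while $S^3M$ starts in slope 5. So $\Theta(\lambda)$ is divisible by $f$. Its coefficients have degree at most 4, so it vanishes.

\smallskip\noindent{\bf Case $a=b=0$.}
The space $W=H^0(\E^\vee(1))$ has dimension 5. A saturated rank 2 subsheaf of $\E^\vee(1)$ is the kernel of some $s\in M$ which does not vanish on a divisor, and it has $c_1=\frac83-\mu(s)\le1$. By Lemma \ref{pl}, $W$ generically spans. So a general $t\in W$ belongs to a triple in $W$ with $g\neq0$. Here $\theta'$ has slope 4, and as in the previous case $\Theta$ vanishes on $W$.

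It remains to exclude that $W$ has rank $\le1$ along a prime divisor. Its equation would divide the products $t\wedge t'$, of slope $\frac83$, so the divisor would be a hyperplane section. A general line $\Lambda$ of that hyperplane meets $X$ in five distinct points $z_1,\dots,z_5$. Since $\E^\vee$ is ACM, a homogeneous element of $M^*$ which vanishes at all the $z_i$ lies in $I_\Lambda M^*$. So $W$ injects in the sum of the five fibres. As it has rank $\le1$ in each of them, it has a basis $t_1,\dots,t_5$ with $t_i(z_j)=0$ for $i\neq j$. Let $l_i$ be a linear form which cuts $z_i$ on $\Lambda$. Then $l_it_i\in I_\Lambda W$. We get five linear relations among the $t_i$, whose matrix has rank 4 at $z_1$. But $W$ generically spans, so this matrix has rank at most 2 on $X$, a contradiction.

\smallskip
The pairs $(a,b)$ which are left are $(1,1),(1,2),(1,3)$ and $(0,1)$. By (\ref{ab}), the normalized bundle ($\E^\vee$ in the first three cases, $\E(1)$ in the last one) is in the first two rows of the table.

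\smallskip\noindent{\bf The bundles of the table.}
Let $\E$ be normalized, with a section $s$ whose zero scheme $Z$ is finite. We use Theorem \ref{formula}(2). The partial derivatives of an element of $H^0_*(\Ii_Z^2)$ belong to $I_Z$. If $Z\neq\emptyset$, it follows that $H^0(\Ii_Z^2(1))=0$. Moreover a quadric is a quadratic form in its partial derivatives, so $H^0(\Ii_Z^2(2))=(I_Z^2)_2$. This settles $c_1\le2$.

Let $c_1=3$, and assume that $Z$ consists of $20-p\ge14$ points in linearly general position. By the Koszul complex, $s:M^*\to I_Z/(f)$ is onto with kernel $s\wedge M$. So $I_Z$ contains no linear forms and exactly $p$ independent quadrics, and $h^1(\E\otimes\E^\vee)=h^0(\Ii_Z^2(3))$.

Let $\Gamma$ be the rational normal quartic through seven points of $Z$. We recall the classical description of the cubics singular at these points. Such a cubic contains $\Gamma$. Its class in $N^\vee_\Gamma(3)\cong\Oc_{\Pj^1}(6)^3$ vanishes at seven points, so the cubic is double along $\Gamma$. Hence it is the secant variety of $\Gamma$, which is a cubic with singular locus $\Gamma$. Thus $h^0(\Ii_Z^2(3))$ is 1 if $Z\subset\Gamma$, and 0 otherwise. If $Z\subset\Gamma$, then $Z$ and $\Gamma$ lie on the same quadrics and $p=6$. Conversely, if $p=6$ then $Z$ imposes 9 conditions on quadrics, and $Z\subset\Gamma$ by Castelnuovo's lemma. Since $c_2=30-p$, the proof is complete. \qed

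\section{A family of stable ACM bundles}

\begin{lemma}\label{sextic}
A general quintic threefold contains a smooth non-degenerate elliptic sextic $C$ such that $\mathcal K=\Omega_{\Pj^4}(1)|_C$ is semistable.
\end{lemma}

\begin{proof}
On an elliptic curve, let $\mathcal V$ be the sum of two stable bundles of rank 2 and degree 3. It is semistable and globally generated, so five general sections generate it. Dualizing, we get $0\to\mathcal V^\vee\to\Oc^5\to H\to0$, where $H$ is a line bundle of degree 6 and the five sections of $H$ are independent. Elliptic curves with five sections of a line bundle of degree 6 form an irreducible family, and semistability is open. So the smooth elliptic sextics of $\Pj^4$ form an irreducible family, of dimension 30, whose general member has the required properties.

All these curves span at least a $\Pj^3$, so they are 5-regular by \cite{GLP} and impose 30 conditions on quintics. Hence the incidence variety of pairs $C\subset X$ is irreducible of dimension 125. A general quintic contains a smooth elliptic sextic \cite[Theorem 1.2(a)]{Knu}, so this variety dominates $\Pj^{125}$. No proper closed subset does, and the lemma follows.
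\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Take $C\subset X$ as in Lemma \ref{sextic}, and $L\in\mathrm{Pic}^3(C)$. The bundle $\wedge^i\mathcal K\otimes L$ is semistable of slope $3-\frac32i$. So $H^1(\mathcal K\otimes L)=0$. Moreover $H^0(\wedge^2\mathcal K\otimes L)=0$, unless $L^{-1}$ is one of the finitely many Jordan--H\"older factors of $\wedge^2\mathcal K$. We exclude these values of $L$.

The module $N=H^0_*(L)$ is Cohen--Macaulay of dimension 2, with Hilbert series
$$\frac{3+3u}{(1-u)^2}=\frac{3-6u+6u^3-3u^4}{(1-u)^5}.$$
So $\Tor_i^S(N,\CC)$ lives in degrees $i$ and $i+1$. By the Koszul complex, $\Tor_0^S(N,\CC)_1=H^1(\mathcal K\otimes L)=0$ and $\Tor_2^S(N,\CC)_2=H^0(\wedge^2\mathcal K\otimes L)=0$. Comparing with the series, we find a presentation $S(-1)^6\to S^3\to N\to0$ whose columns have no linear syzygies. Restrict it to $X$, and define $\E_L$ by
$$0\to\E_L\to\Oc_X(1)^6\to\Oc_X(2)^3\to L(2)\to0 .$$
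Then $H^0_*(\E_L)$ is a second syzygy over $R$ of a module of depth 2, so it has depth 4. Hence $\E_L$ is an ACM bundle of rank 3, with $c_1=0$ and $h^0(\E_L)=0$.

Since $\omega_X$ and $\omega_C$ are trivial, dualizing gives
$$0\to\Oc_X(-2)^3\to\Oc_X(-1)^6\to\E_L^\vee\to L^{-1}(-2)\to0 .$$
So $h^0(\E_L^\vee)=0$ as well, and $\E_L$ is stable. The same sequence gives $h^0(\E_L^\vee(1))=6$. By (RR), $\E_L(1)$ has Chern classes $(3,24,14)$.

Finally, $L^{-1}(-1)$ is the cokernel of the evaluation map of $\E_L^\vee(1)$, so $\E_L$ determines $L$. By cohomology and base change the construction can be carried out with a Poincar\'e bundle. Thus the bundles $\E_L(1)$ form an algebraic family of pairwise non isomorphic bundles.
\end{proof}

\begin{remark}
Our results stop short of a complete list of the non rigid stable ACM bundles of rank 3. By Theorem \ref{main}, any such bundle with normalized Chern classes different from $(3,24,14)$ has one of the other seven triples of the table, and all its sections fail the stated condition on the zero scheme. We do not know whether such bundles exist on a general quintic threefold.
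\end{remark}

\end{document}
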